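\documentclass[reqno,centertags,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Real}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title[A short proof of well-posedness for the periodic DNLS]
{A short proof of local well-posedness for the periodic derivative
nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

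\begin{document}

\begin{abstract}
A short and self-contained proof is given of Herr's theorem that
$\partial_t u-i\partial_x^2u=\lambda\partial_x(|u|^2u)$ is locally well-posed in
$H^s(\T)$ for $s\geq\frac12$. After a gauge transformation, the equation is
solved by contraction in a weighted $L^2$ space of Fourier transforms. The
weight absorbs the derivative and also controls the solution uniformly in time.
As a result, the auxiliary space and the second tri-linear estimate of the
earlier proofs are not needed.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sect:main}
\noindent
Let $\T=\R/2\pi\Z$ and $\lambda\in\R$. This note concerns the periodic
derivative nonlinear Schr\"odinger (DNLS) equation
\begin{equation}\label{eq:dnls}
\begin{split}
\partial_t u-i\partial_x^2u&=\lambda\partial_x(|u|^2u)\quad\text{in }(-T,T)\times\T,\\
u(0)&=u_0\in H^s(\T).
\end{split}
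\end{equation}

On the line, Takaoka \cite{Tak99} reached $s\geq\frac12$ by combining the gauge
transformation of Hayashi and Ozawa \cite{HO92} with the spaces $X_{s,b}$ of
Bourgain \cite{Bo93}. Herr \cite{H06} obtained the same range on $\T$. His result
was extended to Fourier--Lebesgue spaces by Gr\"unrock and Herr \cite{GH08} and by
Deng, Nahmod and Yue \cite{DNY21}, and to Besov spaces by Cloos \cite{Cl16}.
Kishimoto \cite{Ki19} studied unconditional uniqueness by an infinite normal form
reduction. Using complete integrability, Killip, Ntekoume and Vi\c{s}an
\cite{KNV23} treated $\frac16\leq s<\frac12$ under a mass restriction. For the
global problem see Mosincat \cite{Mo17} and Bahouri and Perelman \cite{BP26}.

On $\T$ the derivative in the gauged equation can be recovered in $X_{s,b}$ only
for $b=\frac12$, and this space does not embed into $C(\R,H^s)$. In
\cite{H06,GH08,Cl16} it is therefore intersected with a space of type
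$\ell^2_\xi L^1_\tau$, and the tri-linear term is estimated once in each of two
norms. We replace this intersection by one Hilbert space, and so obtain a shorter
proof of \cite[Theorem 1.1]{H06}. We write $\mu(f)=\frac1{2\pi}\|f\|_{L^2}^2$.

\begin{theorem}\label{thm:main}
Let $\lambda\in\R$ and $r>0$. There is $T=T(r,\lambda)>0$ such that the following
holds for every $s\geq\frac12$. For each $u_0$ in
$$B_r=\{u_0\in H^s(\T)\mid\|u_0\|_{H^{1/2}}<r\}$$
the problem \eqref{eq:dnls} has exactly one solution $u\in C([-T,T],H^s(\T))$ that
is a limit of smooth solutions in this space. The flow map
$$F:B_r\to C([-T,T],H^s(\T)),\qquad u_0\mapsto u,$$
is continuous. For each $\mu>0$ it is Lipschitz continuous on every $H^s$-bounded
subset of $\{u_0\in B_r\mid\mu(u_0)=\mu\}$, and thus on this whole set if
$s=\frac12$.
\end{theorem}

Here a solution is a function that satisfies Duhamel's formula in $H^{-1}(\T)$.

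\begin{remark}\label{rem:compare}
In \cite{H06} the solutions and the limits are taken in a smaller metric space
$\mathcal X_s^T$. We check at the end of Section \ref{sect:proof} that the theorem
holds with that space as well. For $s>\frac12$ the set $B_r$ is unbounded in $H^s$.
The Lipschitz assertion of \cite{H06} is then proved there on $H^s$-bounded
subsets, although its statement does not say so. Appendix \ref{app:lip} shows that
this restriction cannot be dropped.
\end{remark}

To explain the choice of norm, let $u_1,u_2$ be free waves of bounded frequency
and $u_3$ a free wave of large frequency $n$. The term
$u_1u_2\partial_x\overline{u}_3$ has size $n$ and lives where
$\sigma=\tau+\xi^2$ is about $2n^2$. It produces a response of size $n^{-1}$, so a
weight $w(\tau,\xi)$ must be $O(n)$ there. This excludes $w=\lb\sigma\rb^b$ with
$b>\frac12$. On the other hand, boundedness in time asks for
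$\sup_\xi\int w^{-2}\,d\tau<\infty$. The two requirements are compatible, because
the first concerns only the dyadic range $|\sigma|\sim\xi^2$, which adds only a
constant to the integral. We take, essentially,
$$w=\min\Big\{\lb\sigma\rb^{b},\ \lb\xi\rb+\frac{\lb\sigma\rb}{\lb\xi\rb}\Big\},
\qquad b>\tfrac12 .$$
One multiplier inequality and H\"older's inequality then control the nonlinearity.

Two further choices shorten the argument. We build $T$ into the weight, so the
nonlinear estimates are small on the whole time axis. The contraction then needs
neither restriction spaces nor estimates for multiplication by cutoffs. We also
measure regularity above $\frac12$ with a submultiplicative weight, so one
contraction gives every $s$ on the same time interval. Beyond elementary Fourier
analysis, we use only the standard Sobolev embeddings and product rules on $\T$.

The new ingredient is the weight $w$, with the multiplier inequality that it
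satisfies. The periodic gauge transformation and the pattern of H\"older estimates
in Section \ref{sect:multi} come from \cite{H06}. The form \eqref{eq:res} of the
resonance identity, and its use to compare two products of frequencies, come from
\cite{GH08}. The $L^4$ estimate is due to Zygmund \cite{Zy74} and Bourgain
\cite{Bo93}; we include its usual Cauchy--Schwarz proof, in the manner of
\cite{KPV96}. Adapting an $X_{s,b}$ norm to a particular interaction is a familiar
idea, see Bejenaru and Tao \cite{BT06}. Weights depending on $T$ and
submultiplicative weights with a small parameter are also known devices, see for
instance \cite{MS25} and \cite{Po11}.

Section \ref{sect:gauge} treats the gauge transformation. Sections \ref{sect:lin}
and \ref{sect:multi} contain the linear and the multi-linear estimates. The gauged
equation is solved in Section \ref{sect:gauged}, and Theorem \ref{thm:main} is
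deduced in Section \ref{sect:proof}.

\subsection*{Notation}
We set $\lb\xi\rb=1+|\xi|$. The unitary Fourier transforms on $\T$ and on
$\R\times\T$ are written $\widehat f(\xi)$ and $\cF u(\tau,\xi)$. The operators
$J^s$ and $W(t)$ have symbols $\lb\xi\rb^s$ and $e^{-it\xi^2}$, and
$\|f\|_{H^s}=\|J^sf\|_{L^2}$. We put $L=\partial_t-i\partial_x^2$ and
$\sigma=\tau+\xi^2$. We fix $\chi\in C_0^\infty((-2,2))$ equal to $1$ on $[-1,1]$
and let $\chi_T(t)=\chi(t/T)$. The constants implicit in $\lesssim$ are absolute.

\section{The gauge transformation}\label{sect:gauge}
The case $\lambda=0$ is trivial. Otherwise we replace $u$ by
$|\lambda|^{1/2}u(t,\sign(\lambda)x)$, and so we assume $\lambda=1$ from now on.

\begin{definition}
For $f\in H^{1/2}(\T)$ let $\cI(f)$ be the periodic primitive of $|f|^2-\mu(f)$
with mean zero, and put
$$\cG_\pm(f)=e^{\pm i\cI(f)}f,\qquad
\psi(f)=\mu(f)^2-\frac1\pi\sum_{\xi\in\Z}\xi|\widehat f(\xi)|^2-\frac1{4\pi}\|f\|_{L^4}^4 .$$
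\end{definition}
Since $\cI(f)$ depends only on $|f|$, the maps $\cG_+$ and $\cG_-$ are inverse to
each other. Both preserve $\mu$.

\begin{lemma}\label{lem:lip}
For $s\geq\frac12$ the maps $\cG_\pm:H^s\to H^s$ and $\mu,\psi:H^s\to\R$ are
Lipschitz continuous on bounded sets.
\end{lemma}
\begin{proof}
For $\mu$ and $\psi$ this follows from the definitions and $H^{1/2}\subset L^4$.
Let $s'=\max\{s,1\}$. The product is bounded from $H^s\times H^s$ to $H^{s'-1}$, so
$\cI$ is a bounded quadratic map from $H^s$ to $H^{s'}$. The exponential is
Lipschitz on bounded subsets of the Banach algebra $H^{s'}$, and the product is
bounded from $H^{s'}\times H^s$ to $H^s$.
\end{proof}

The gauged equation is
\begin{equation}\label{eq:gauged}
Lv=N_\mu(v):=-v^2\overline v_x-i\mu|v|^2v+\tfrac i2|v|^4v,\qquad\mu=\mu(v(0)).
\end{equation}
This is the equation of \cite{H06}, except that its term $i\psi(v)v$ has been
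absorbed into a phase. We only need to pass from \eqref{eq:gauged} to
\eqref{eq:dnls}.

\begin{lemma}\label{lem:gauge}
If $v$ is a smooth solution of \eqref{eq:gauged} on $[-T,T]\times\T$, then
\begin{equation}\label{eq:ungauge}
u(t,x)=U(t,x+2\mu t),\qquad U(t)=e^{i\int_0^t\psi(v(t'))\,dt'}\,\cG_+(v(t)),
\end{equation}
is a smooth solution of \eqref{eq:dnls} with $u_0=\cG_+(v(0))$.
\end{lemma}
\begin{proof}
Let $\rho=|v|^2$ and $q=2\Imag(v\overline v_x)-\frac12\rho^2$. By
\eqref{eq:gauged} we have $\rho_t=q_x$, so $\mu(v(t))=\mu$ for all $t$. The mean of
$q$ is $\psi(v)-\mu^2$. Hence $U=e^{i\theta}v$, where
$\theta=\cI(v)+\int_0^t\psi(v)\,dt'$ satisfies
$$\theta_x=\rho-\mu,\qquad\theta_t=q+\mu^2 .$$
It follows that
\begin{align*}
&e^{-i\theta}\big(LU+2\mu U_x-(\rho U)_x\big)\\
&\quad=Lv+(2\theta_x+2\mu-\rho)v_x+(\theta_{xx}-\rho_x)v
+i\big(\theta_t+\theta_x(\theta_x+2\mu-\rho)\big)v\\
&\quad=Lv+\rho v_x+i(q+\mu\rho)v .
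\end{align*}
Since $iqv=v^2\overline v_x-\rho v_x-\frac i2\rho^2v$, this equals
$Lv-N_\mu(v)=0$. The translation in \eqref{eq:ungauge} removes the term
$2\mu U_x$.
\end{proof}

\section{The function spaces and linear estimates}\label{sect:lin}
\begin{definition}\label{def:spaces}
For $0<T\leq1$ define on $\R\times\Z$
$$\Sigma=T^{-1}+|\sigma|,\qquad
w=\min\Big\{T^{1/20}\Sigma^{11/20},\ \lb\xi\rb+\frac{\Sigma}{\lb\xi\rb}\Big\},
\qquad w^*=\frac\Sigma w .$$
Let $m(\xi)=(1+\eps|\xi|)^a$ with $\eps>0$ and $a\geq0$. The Hilbert spaces $H_m$ of
data, $E_m$ of solutions and $D_m$ of right hand sides are given by the norms
\begin{gather*}
\|f\|_{H_m}=\big\|m\lb\xi\rb^{1/2}\widehat f\,\big\|_{\ell^2},\\
\|u\|_{E_m}=\big\|m\lb\xi\rb^{1/2}w\,\cF u\big\|_{L^2},\qquad
\|G\|_{D_m}=\big\|m\lb\xi\rb^{1/2}\cF G/w^*\big\|_{L^2}.
\end{gather*}
\end{definition}
With $s=a+\frac12$ we have $H_m=H^s$, with equivalent norms. Likewise $E_m$ does not
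depend on $\eps$, up to equivalence of norms, and we also call it $E^s$. On first
reading one may take $m\equiv1$. The estimates below use only that $m$ is even and
$m(\xi+\xi')\leq m(\xi)m(\xi')$. \emph{Their constants are independent of $m$ and
$T$.}

From $T\Sigma\geq1$ and the inequality between arithmetic and geometric means we
read off
\begin{gather}
\Sigma^{1/2}\leq w\leq T^{1/2}\Sigma,\qquad
\min\{w,w^*\}\geq T^{-1/20}\Sigma^{9/20},\label{eq:w1}\\
w^*\geq\tfrac12\min\{\lb\xi\rb,\Sigma/\lb\xi\rb\}.\label{eq:w2}
\end{gather}
Moreover, for every $\xi$,
\begin{equation}\label{eq:w3}
\int_\R\frac{d\tau}{w^2}\leq\int_\R\frac{T^{-1/10}\,d\sigma}{(T^{-1}+|\sigma|)^{11/10}}
+\int_\R\frac{\lb\xi\rb^2\,d\sigma}{(\lb\xi\rb^2+|\sigma|)^2}=22 .
\end{equation}

\begin{lemma}\label{lem:emb}
For $f\in L^2(\R\times\Z)$ and $2\leq p\leq\infty$,
\begin{align}
\|\cF^{-1}(f/w)\|_{L^p_tL^2_x}&\lesssim\|f\|_{L^2},\label{eq:energy}\\
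\|\cF^{-1}(f/w)\|_{L^4_{t,x}}+\|\cF^{-1}(f/w^*)\|_{L^4_{t,x}}
&\lesssim T^{1/20}\|f\|_{L^2}.\label{eq:L4}
\end{align}
Furthermore $E_m\subset C(\R,H_m)$ and $\sup_t\|u(t)\|_{H_m}\lesssim\|u\|_{E_m}$.
\end{lemma}
\begin{proof}
By \eqref{eq:w3} and the Cauchy--Schwarz inequality,
$\|f/w\|_{\ell^2_\xi L^1_\tau}\lesssim\|f\|_{L^2}$. Fourier inversion and dominated
convergence give the last assertion and the case $p=\infty$ of \eqref{eq:energy}.
The case $p=2$ holds because $w\geq1$, and the others follow by H\"older's
inequality.

By \eqref{eq:w1}, estimate \eqref{eq:L4} reduces to
$\|y\|_{L^4}\lesssim\|f\|_{L^2}$ for $\cF y=\lb\sigma\rb^{-9/20}f$. Plancherel's
theorem and the Cauchy--Schwarz inequality give
$\|y^2\|_{L^2}^2\lesssim\|f\|_{L^2}^4\sup K$, where
$$K(\tau,\xi)=\sum_{\xi_1}\int_\R\lb\sigma_1\rb^{-9/10}\lb\sigma_2\rb^{-9/10}\,d\tau_1,
\qquad\sigma_j=\tau_j+\xi_j^2,$$
and $(\tau_2,\xi_2)=(\tau-\tau_1,\xi-\xi_1)$. By symmetry we may restrict to
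$|\sigma_1|\leq|\sigma_2|$, where the integrand is
$\lesssim\lb\sigma_1\rb^{-6/5}\lb\sigma_1+\sigma_2\rb^{-3/5}$. Now
$2(\sigma_1+\sigma_2)=k^2-A$ with $k=2\xi_1-\xi$ and $A=-2\tau-\xi^2$. With
$A_+=\max\{A,0\}$ we obtain
$$K\lesssim\sum_{k\in\Z}\lb k^2-A\rb^{-3/5}
\lesssim\sum_{k\in\Z}\big\lb|k|-\sqrt{A_+}\big\rb^{-6/5}\lesssim1.\qedhere$$
\end{proof}

\begin{lemma}\label{lem:lin}
There is a linear operator $S$, independent of $m$, such that
$$\|S(v_0,G)\|_{E_m}\leq c_0\big(\|v_0\|_{H_m}+\|G\|_{D_m}\big)$$
with an absolute constant $c_0$, and $v=S(v_0,G)$ satisfies $v(0)=v_0$ and $Lv=G$
in distributions on $(-T,T)\times\T$. Also $S(v_0,0)=\chi_TW(t)v_0$.
\end{lemma}
\begin{proof}
Let $M=\|v_0\|_{H_m}+\|G\|_{D_m}$. Define $g$ by $\cF g=\cF G/(T^{-1}+i\sigma)$.
Then $Lg=G-T^{-1}g$ and $\|g\|_{E_m}\leq\sqrt2M$. Put
$$h(t)=W(t)(v_0-g(0))+T^{-1}\int_0^tW(t-t')g(t')\,dt',\qquad S(v_0,G)=g+\chi_Th .$$
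Since $Lh=T^{-1}g$, this solves the stated problem. By Lemma \ref{lem:emb}, both
$g(t)$ and $h(t)$ are $O(M)$ in $H_m$ for $|t|\leq2T$. From $w\leq T^{1/2}\Sigma$
and $L(\chi_Th)=T^{-1}(\chi'(t/T)h+\chi_Tg)$ we conclude that
$$\|\chi_Th\|_{E_m}\leq T^{-1/2}\|\chi_Th\|_{L^2_tH_m}
+T^{1/2}\|L(\chi_Th)\|_{L^2_tH_m}\lesssim M.\qedhere$$
\end{proof}

\section{The multi-linear estimates}\label{sect:multi}
We consider four points $(\tau_j,\xi_j)\in\R\times\Z$ with
\begin{equation}\label{eq:conv}
(\tau_0,\xi_0)+(\tau_3,\xi_3)=(\tau_1,\xi_1)+(\tau_2,\xi_2).
\end{equation}
A subscript $j$ on $\sigma,\Sigma,w,w^*$ means evaluation at $(\tau_j,\xi_j)$.

\begin{lemma}\label{lem:mult}
Let $P=\lb\xi_0\rb\lb\xi_3\rb$ and $Q=\lb\xi_1\rb\lb\xi_2\rb$. Under
\eqref{eq:conv},
\begin{equation}\label{eq:mult}
(P/Q)^{1/2}\lesssim1+Q^{-2/5}(w_0^*+w_1+w_2+w_3).
\end{equation}
\end{lemma}
\begin{proof}
Squaring $\xi_0+\xi_3=\xi_1+\xi_2$ gives the resonance identity
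\begin{equation}\label{eq:res}
\sigma_0+\sigma_3-\sigma_1-\sigma_2=2(\xi_1\xi_2-\xi_0\xi_3).
\end{equation}
For integers, $|\xi_0|+|\xi_3|\leq|\xi_0+\xi_3|+2|\xi_0\xi_3|$. Since
$\lb\xi_0+\xi_3\rb\leq Q$, this and \eqref{eq:res} yield
$$P\leq Q+3|\xi_0\xi_3|\leq4Q+6\max_j\Sigma_j .$$
The claim is trivial if $P\leq8Q$, so we may assume $P\leq12\Sigma_j$ for some $j$.
If $j\neq0$, then $P^{1/2}\lesssim w_j$ by \eqref{eq:w1} and we are done.

Let $j=0$ and $n=\min\{\lb\xi_0\rb,\lb\xi_3\rb\}$. By \eqref{eq:w2} and
\eqref{eq:w1} we have $w_0^*\gtrsim n+P^{9/20}$. Also
$P\leq n(n+|\xi_0+\xi_3|)\leq2\max\{n,Q\}^2$, so $P\leq2n^2$ or $P\leq2Q^2$. In
either case
$$P^{1/2}\lesssim n+Q^{1/10}P^{9/20}\lesssim Q^{1/10}w_0^* .\qedhere$$
\end{proof}

Products of elements of $E_m$ are defined by convolving their Fourier transforms.
The next proof shows that these convolutions converge absolutely almost
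everywhere. If $a>1$, then $\lb\xi\rb\cF u\in L^1$ for $u\in E_m$ by
\eqref{eq:w3}, and the products are the pointwise ones.

\begin{theorem}\label{thm:multi}
For $u_1,\dots,u_5\in E_m$,
\begin{align}
\|u_1u_2\partial_x\overline u_3\|_{D_m}+\|u_1u_2\overline u_3\|_{D_m}
&\lesssim T^{1/20}\prod_{j=1}^3\|u_j\|_{E_m},\label{eq:tri}\\
\|u_1u_2u_3\overline u_4\overline u_5\|_{D_m}
&\lesssim T^{1/20}\prod_{j=1}^5\|u_j\|_{E_m}.\label{eq:quint}
\end{align}
\end{theorem}
\begin{proof}
Assume $\|u_j\|_{E_m}\leq1$ and let $f_j=m\lb\xi\rb^{1/2}w|\cF u_j|$. Since
$m(\xi_0)\leq m(\xi_1)m(\xi_2)m(\xi_3)$, duality reduces \eqref{eq:tri} to
$$\Lambda:=\int\frac{(P/Q)^{1/2}}{w_0^*w_1w_2w_3}\prod_{j=0}^3f_j(\tau_j,\xi_j)
\lesssim T^{1/20}$$
for all $f_0\geq0$ with $\|f_0\|_{L^2}\leq1$. Here we integrate and sum over the set
\eqref{eq:conv}. By monotone convergence we may take all $f_j$ bounded and
compactly supported. Put
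$$y_0=\cF^{-1}(f_0/w^*),\qquad y_j=\cF^{-1}(f_j/w)\quad(j\geq1),\qquad
z_j=\cF^{-1}f_j .$$
We write a tilde for the application of $J^{-2/5}$, which maps $L^2(\T)$ to
$L^8(\T)\subset L^4(\T)$. By Lemma \ref{lem:emb},
$$\|y_j\|_{L^4_{t,x}}\lesssim T^{1/20}\quad(j\geq0),\qquad
\|\tilde y_j\|_{L^p_tL^8_x}\lesssim1\quad(j\geq1,\ 2\leq p\leq\infty),$$
while $\|z_j\|_{L^2_{t,x}}\leq1$ and $\|\tilde z_j\|_{L^2_tL^4_x}\lesssim1$. We
insert \eqref{eq:mult} in $\Lambda$ and apply Plancherel's theorem to each of the
five terms:
$$\Lambda\lesssim\int_{\R\times\T}|y_0y_1y_2y_3|
+\big(|z_0y_3|+|y_0z_3|\big)|\tilde y_1\tilde y_2|
+|y_0y_3|\big(|\tilde z_1\tilde y_2|+|\tilde y_1\tilde z_2|\big)\,dx\,dt .$$
We now use H\"older's inequality. Each $y_j$ goes in $L^4_{t,x}$. In the middle
group $z_j$ goes in $L^2_{t,x}$ and $\tilde y_j$ in $L^8_{t,x}$. In the last group
$\tilde z_j$ goes in $L^2_tL^4_x$ and $\tilde y_j$ in $L^\infty_tL^4_x$. Every term
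contains a factor $y_j$, so $\Lambda\lesssim T^{1/20}$.

For \eqref{eq:quint} the output frequency satisfies
$\lb\xi_0\rb^{1/2}\leq\sum_{k=1}^5\lb\xi_k\rb^{1/2}$. The same reduction gives the
bound
$$\sum_{k=1}^5\|y_0\|_{L^4_{t,x}}\|y_k\|_{L^4_{t,x}}
\prod_{1\leq j\leq5,\ j\neq k}\|J^{-1/2}y_j\|_{L^8_{t,x}}\lesssim T^{1/20}.\qedhere$$
\end{proof}

\section{The Cauchy problem for the gauged equation}\label{sect:gauged}
\begin{theorem}\label{thm:gauged}
For $R>0$ there is $T(R)\in(0,1]$ such that, for every $0<T\leq T(R)$, there is a
map $V:v_0\mapsto v$ on the ball $\|v_0\|_{H^{1/2}}\leq R$ with the following
properties.
\begin{enumerate}
\item For every $s\geq\frac12$, $V$ is Lipschitz continuous from each
$H^s$-bounded subset of this ball into $E^s\subset C(\R,H^s)$.
\item If $v_0$ is smooth, then $v$ is a smooth solution of \eqref{eq:gauged} on
$[-T,T]\times\T$ with $v(0)=v_0$.
\end{enumerate}
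\end{theorem}
\begin{proof}[Contraction]
Let $m$ be any weight as in Definition \ref{def:spaces}, and let $\mathcal B_m$ be
the closed ball of radius $6c_0R$ in $E_m$. For $v,v'\in\mathcal B_m$ and
$\mu,\mu'\in[0,R^2]$, Theorem \ref{thm:multi} gives
\begin{equation}\label{eq:diff}
\|N_\mu(v)-N_{\mu'}(v')\|_{D_m}\leq C(R)T^{1/20}\big(\|v-v'\|_{E_m}+|\mu-\mu'|\big),
\end{equation}
with $C(R)$ independent of $m$. Choose $T(R)$ so that
$c_0C(R)T(R)^{1/20}\leq\frac12$. If $\|v_0\|_{H^{1/2}}\leq R$ and
$\|v_0\|_{H_m}\leq3R$, then by Lemma \ref{lem:lin} and \eqref{eq:diff} the map
$$v\mapsto S\big(v_0,N_{\mu(v_0)}(v)\big)$$
sends $\mathcal B_m$ into itself and has Lipschitz constant at most $\frac12$. The
fixed points for two such data satisfy
\begin{equation}\label{eq:fix}
\|v-v'\|_{E_m}\leq2c_0\|v_0-v_0'\|_{H_m}+|\mu(v_0)-\mu(v_0')| .
\end{equation}
We define $V(v_0)$ to be the fixed point for $m\equiv1$. Every $\mathcal B_m$ is
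contained in the ball for $m\equiv1$, so the fixed point in $\mathcal B_m$ is also
$V(v_0)$.
\end{proof}
\begin{proof}[Regularity]
Let $a=s-\frac12$. Since $(1+y)^a\leq2+C_ay^a$ for $y\geq0$,
$$\|v_0\|_{H_m}\leq2\|v_0\|_{H^{1/2}}+C_a\eps^a\|v_0\|_{H^s}.$$
For $a>0$ and small $\eps$, we thus have $\|v_0\|_{H_m}\leq3R$ throughout a given
$H^s$-bounded subset of the ball. For $a=0$ this is trivial. Now \eqref{eq:fix}
proves (1). If $v_0$ is smooth, then $v\in E^s$ for all $s$. By Lemma
\ref{lem:lin}, $v$ solves \eqref{eq:gauged} in distributions with $v(0)=v_0$, and
the equation makes it smooth in $t$ as well.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sect:proof}
By Lemma \ref{lem:lip} there is $R=R(r)$ such that
$\|\cG_-(u_0)\|_{H^{1/2}}\leq R$ whenever $\|u_0\|_{H^{1/2}}<r$. Let $T=T(R)$. We
define $F(u_0)=u$ by formula \eqref{eq:ungauge}, with $v=V(\cG_-(u_0))$ and
$\mu=\mu(u_0)$. Neither $T$ nor this definition involves $s$.

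\begin{proof}[Continuity]
By Lemma \ref{lem:lip} and Theorem \ref{thm:gauged}, the map $u_0\mapsto U$ is
Lipschitz from $H^s$-bounded subsets of $B_r$ to $C([-T,T],H^s)$. For fixed $\mu$,
the translation $U\mapsto u$ is an isometry of this space, which proves the
Lipschitz assertion. For fixed $U$, the translate depends continuously on $\mu$,
because $U([-T,T])$ is compact in $H^s$. Hence $F$ is continuous on $B_r$.
\end{proof}

\begin{proof}[Existence]
For smooth $u_0$, Theorem \ref{thm:gauged} and Lemma \ref{lem:gauge} show that
$F(u_0)$ is a smooth solution of \eqref{eq:dnls}. Smooth functions are dense in
$B_r$, so every $F(u_0)$ is a limit of smooth solutions. Duhamel's formula passes
to the limit, since $H^{1/2}\subset L^6$ makes $u\mapsto\partial_x(|u|^2u)$
continuous from $H^{1/2}$ to $H^{-1}$.
\end{proof}

\begin{proof}[Uniqueness]
Let $u_1,u_2\in C([-T,T],H^2)$ be solutions and put $d=u_1-u_2$. Then
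$Ld=\partial_x(\alpha d+\beta\overline d)$ with $\alpha=|u_1|^2+|u_2|^2$ and
$\beta=u_1u_2$. Integration by parts gives
$$\frac{d}{dt}\|d\|_{L^2}^2=\Real\int_\T\alpha_x|d|^2+\beta_x\overline d^{\,2}\,dx .$$
As $\alpha_x$ and $\beta_x$ are bounded, Gronwall's inequality shows that $d(0)=0$
implies $d=0$. So every solution $u\in C([-T,T],H^2)$ with $u(0)\in B_r$ equals
$F(u(0))$.

Now suppose that smooth solutions $u_n$, or merely solutions in $C([-T,T],H^2)$,
converge to $u$ in $C([-T,T],H^s)$, and that $u(0)=u_0\in B_r$. Then
$u_n=F(u_n(0))$ for large $n$, and $u=F(u_0)$ by continuity.
\end{proof}

Theorem \ref{thm:main} is proved. It remains to justify the first claim of Remark
\ref{rem:compare}.

\begin{proof}[The space $\mathcal X_s^T$]
Let $Z_s$ be the space with norm
$$\big\|\lb\xi\rb^s\lb\sigma\rb^{1/2}\cF y\big\|_{L^2}
+\big\|\lb\xi\rb^s\cF y\big\|_{\ell^2_\xi L^1_\tau}.$$
In \cite{H06}, $\mathcal X_s^T$ consists of those $u\in C([-T,T],H^s)$ for which
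$\cG_-(u(t))(x-2\mu(u(0))t)$ is the restriction of an element of $Z_s$. Its metric
is induced by the restriction norm. By Lemma \ref{lem:lip} and the continuity of
translations, convergence in $\mathcal X_s^T$ implies convergence in
$C([-T,T],H^s)$. So uniqueness carries over, and it suffices to show that $F$ maps
$B_r$ continuously into $\mathcal X_s^T$.

For $u=F(u_0)$, the function in question is the restriction of $\eta v$, where
$\eta(t)=\chi(t)\exp(i\int_0^t\psi(v)\,dt')$. By \eqref{eq:w1} and \eqref{eq:w3},
$E^s$ embeds into $Z_s$. Hence $v\in Z_s$ and $\eta\in H^1(\R)$ depend continuously
on $u_0$. Finally, $\lb\sigma\rb^{1/2}\leq\lb\sigma'\rb^{1/2}+\lb\sigma-\sigma'\rb^{1/2}$
and Young's inequality in $\tau$ give
$\|\eta v\|_{Z_s}\lesssim\|\eta\|_{H^1}\|v\|_{Z_s}$.
\end{proof}

\appendix
\section{On the Lipschitz assertion for $s>\frac12$}\label{app:lip}
This appendix is not used in the proof of Theorem \ref{thm:main}. Let $\lambda=1$,
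$s>\frac12$ and $0<2\pi\mu<r^2$. We show that $F$ is not Lipschitz on the whole set
$\{u_0\in B_r\mid\mu(u_0)=\mu\}$, however small $T$ is.

For small $\beta\geq0$ and $\kappa>0$ put $\alpha=(\mu-\beta^2)^{1/2}$ and
$$f=\alpha+\beta e^{ix},\qquad g_n=\kappa n^{-1/2}e^{inx},\qquad
u_{0,n}=\Big(1-\frac{\kappa^2}{\mu n}\Big)^{1/2}f+g_n .$$
For large $n$ these data lie in the set above. Let $I=\cI(f)=2\alpha\beta\sin x$ and
$t_n=\frac\pi{2n}$. By uniqueness we may compute $u_n=F(u_{0,n})$ at time $t_n$ by
using Theorem \ref{thm:gauged} with $T=t_n$. Call the gauged solution $v_n$, and
write $\approx$ for equality up to $o(1)$ in $H^{1/2}$.

The map $\cI:L^4\to H^1$ is continuous, and $g_n$ is bounded in $H^{1/2}$ and tends
to $0$ in $L^4$. Hence $v_n(0)\approx e^{-iI}(f+g_n)$. Lemma \ref{lem:lin} and
\eqref{eq:diff} give $v_n(t_n)\approx W(t_n)v_n(0)$. For smooth $h$ we have
$W(t_n)h\to h$ in $H^1$ and
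$$W(t_n)(hg_n)=e^{-in^2t_n}\,(W(t_n)h)(\cdot-\pi)\,g_n .$$
Since $I(\cdot-\pi)=-I$, it follows that
$$v_n(t_n)\approx e^{-iI}f+e^{-in^2t_n}e^{iI}g_n,\qquad
\cG_+(v_n(t_n))\approx f+e^{-in^2t_n}e^{2iI}g_n .$$
The phase and the translation in \eqref{eq:ungauge} do not change the moduli of
Fourier coefficients. Therefore
$$n^{1/2}\big|\widehat{u_n(t_n)}(n+1)\big|\to\kappa\big|\widehat{e^{2iI}}(1)\big| .$$
This limit vanishes for $\beta=0$ and is positive for small $\beta>0$. The data
belonging to these two values of $\beta$ stay at bounded distance in $H^s$. The
distance between the solutions is at least $cn^{s-1/2}$ for some $c>0$, and so is
unbounded.

\end{document}
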